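\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Lk}{\mathrm{Lk}_{\uparrow}}

\title{A short proof of Bestvina's theorem\\ on Artin groups of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina showed that an Artin group of finite type, taken modulo
$\Delta^2$, acts cocompactly on a contractible complex that is highly
connected at infinity and non-positively curved in a weak sense. We
derive the whole theorem directly from the lattice order on the group.
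The topological assertions come from one computation of links, applied
to three lower sets of the lattice. The assertions about geodesics and
distance come from one formula.
\end{abstract}

\section{Introduction and review}

Many consequences of non-positive curvature require only that a
distance function have no interior maximum along a geodesic. Bestvina
\cite{Bes} found this property in a simplicial complex attached to each
Artin group of finite type, and used it to study finite and solvable
subgroups. Charney, Meier and Whittlesey \cite{CMW} carried the
construction over to Garside groups. More recently, Bestvina's
geodesics and his inequality have become tools in work on the
$K(\pi,1)$ conjecture \cite{HP,Hu}.

The purpose of this paper is to give a short proof of the main theorem
of \cite{Bes}. The complex, the geodesics and the distance are
Bestvina's. The only input about Artin groups is the classical
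Theorem~\ref{classical}, on which \cite{Bes} also rests. The notation
in the statement is explained in section~\ref{sec:artin}.

\begin{main}[Bestvina]
Let $\A$ be an Artin group of finite type with $n\geq1$ standard
generators. The group $\G=\A/\langle\Delta^2\rangle$ has a simplicial
action on a simplicial complex $X$ for which the following hold.
\begin{itemize}
\item $X$ is flag, its vertices form one orbit, and the quotient is
compact {\rm(section~\ref{sec:defX})}.
\item $X$ is contractible and $(n-3)$--connected at infinity, and it
has the proper homotopy type of an $(n-1)$--complex
{\rm(Theorem~\ref{topology})}.
\item There is a class of edge-paths, the geodesics, with exactly one
member from any vertex to any vertex {\rm(Proposition~\ref{formula})}.
Translates, subpaths and inverses of geodesics are geodesics, and so
are concatenations of geodesics that overlap in at least an edge
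{\rm(section~\ref{sec:geodesics})}.
\item There is an invariant, not necessarily symmetric, function
$d\colon X^{(0)}\times X^{(0)}\to\{0,1,2,\dots\}$ that obeys the
triangle inequality, vanishes exactly on the diagonal, and is
comparable to the edge-path metric. Along a geodesic $v_0,\dots,v_m$
one has $d(v_0,v_m)=\sum_{i=1}^m d(v_{i-1},v_i)$
{\rm(Proposition~\ref{distance})}.
\item If $n\geq2$, in particular if the Coxeter group is irreducible
and nonabelian, each geodesic can be prolonged at both ends
{\rm(Proposition~\ref{extend})}.
\item If $p$ is an interior vertex of the geodesic from $b$ to $c$,
then $d(a,p)<\max\{d(a,b),d(a,c)\}$ for every vertex $a$
{\rm(Theorem~\ref{npc})}.
\item Each simplex carries a canonical cyclic order on its vertices.
These orders are respected by $\G$ and by restriction to faces
{\rm(Lemma~\ref{cyclic})}.
\end{itemize}
\end{main}

The main simplification is in the topology. Every proper nonempty lower
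set of the lattice $\A$ defines a height function on $X$, and all its
ascending links are, up to homotopy, subcomplexes of the boundary of an
$(n-1)$--simplex. The three lower sets
\[
\{x\mid x\leq1\},\qquad \{x\mid x\not\geq\Delta\},\qquad
\{x\mid \ell(x)\leq0\}
\]
then give contractibility, connectivity at infinity and the dimension,
respectively. The second one produces the Morse function of \cite{Bes}.
There the descending and ascending links need separate arguments, the
latter by means of a cover of a region in the Coxeter sphere by convex
unions of chambers. In \cite{CMW} the links are described through the
right greedy normal form, and the homology of the ascending links is a
hypothesis of the result on connectivity at infinity. Our computation
of links is an instance of the crosscut argument, used by Bj\"orner
\cite{Bj} for intervals in the weak order. The filtration given by the
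third lower set is the analogue of one that Brady, Falk and Watt
\cite{BFW} use with the dual Garside structure to study Milnor fibers.
We do not need the dual structure.

For the geometry we regard $X$ as the quotient of a lattice by $\Z$, as
do Haettel and Huang \cite{HH}, and we define geodesics by a symmetric
condition in the links. A form of this condition occurs in the proof of
\cite[Proposition~3.1]{Bes}; see also \cite[section~11]{HP}. Taking it
as the definition leaves nothing to prove about the four operations on
geodesics. The formula in Proposition~\ref{formula} is the familiar one
for initial segments of a normal form, and its recursion appears in
\cite{HH}. The closest earlier treatment of the curvature inequality is
that of Calvez and Wiest \cite{CW1}, \cite[section~2]{CW2}, who show
that each vertex of a geodesic is represented by a divisor of one of
the endpoints. They obtain this by computing the normal form of a
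fraction; here it follows from the inequalities $x\wedge y\leq x,y$.
Finally, geodesics are prolonged by a single generator. For this clause
\cite{Bes} refers to the connectivity of the Charney graph, a stronger
fact proved by a case analysis, which we neither use nor reprove.

\subsection{Coxeter groups and Artin groups}\label{sec:artin}

Let $S$ be a set with $n$ elements, and for distinct $s,t\in S$ fix an
integer $m_{st}=m_{ts}\geq2$. The Artin group $\A$ has generators $S$
and relations $sts\cdots=tst\cdots$, with $m_{st}$ letters on each
side. Adding the relations $s^2=1$ gives the Coxeter group $\W$, and
\emph{finite type} means that $\W$ is finite. The subgroups $\W_T$
generated by subsets $T\subset S$ satisfy
$\W_T\cap\W_U=\W_{T\cap U}$ \cite[IV.1.8]{Bou}.

Let $\ell\colon\A\to\Z$ be the \emph{length} homomorphism, with
$\ell(s)=1$ for $s\in S$, and let $\A^+\subset\A$ be the monoid
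generated by $S$. We write $x\leq y$ if $x^{-1}y\in\A^+$, and $x<y$ if
moreover $x\neq y$. In the latter case $\ell(x)<\ell(y)$, and
$xs\leq y$ for some $s\in S$.

The following is due to Brieskorn--Saito \cite{BS} and Deligne
\cite{De}, and for braid groups to Garside \cite{Ga}.

\begin{thm}\label{classical}
The poset $(\A^+,\leq)$ is a lattice. Let $\Delta_T$ be the least upper
bound of $T\subset S$, with $\Delta_\emptyset=1$, and let
$\Delta=\Delta_S$. Conjugation by $\Delta$ permutes $S$, and $\Delta^2$
is central. For each $T\subset S$ the projection $\A\to\W$ maps
$\{x\mid1\leq x\leq\Delta_T\}$ bijectively onto $\W_T$.\qed
\end{thm}

We put $\delta=\ell(\Delta)$.

\subsection{The lattice $\A$}

We record some standard consequences. All left multiplications are
automorphisms of $(\A,\leq)$. So is right multiplication by $\Delta$,
because $\Delta$ normalizes $\A^+$. Since also
$s^{\pm1}\Delta\in\A^+$ for $s\in S$, any $g\in\A$ has
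$g\Delta^k\in\A^+$ for large $k$. Thus for $x,y\in\A$,
\begin{equation}\label{cofinal}
x\Delta^{-k}\leq y\leq x\Delta^k\qquad\text{for all large }k.
\end{equation}

It follows that $\A$ is itself a lattice. Indeed, $x$ and $y$ have a
common lower bound, which we may translate to $1$. Their join in $\A^+$
is then a join in $\A$. Their meet in $\A^+$ is a meet in $\A$, since
any lower bound $z$ lies below the positive lower bound $z\vee1$. Joins
and meets are preserved by the automorphisms above.

The Coxeter group is needed only for the identity
\begin{equation}\label{boolean}
\Delta_T\wedge\Delta_U=\Delta_{T\cap U}.
\end{equation}
Here $\geq$ is clear. The left side lies between $1$ and $\Delta$ and
projects into $\W_T\cap\W_U=\W_{T\cap U}$, so $\leq$ follows from the
last assertion of Theorem~\ref{classical}.

\section{The complex $X$}

\subsection{Definition of $X$}\label{sec:defX}

Each coset $[x]=x\langle\Delta\rangle$ is a chain
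$\cdots<x\Delta^{-1}<x<x\Delta<\cdots$. By \eqref{cofinal}, among its
elements that are $\geq$ a given element of $\A$ there is a least one.

\begin{definition}
The vertices of $X$ are the cosets $[x]$, $x\in\A$. Finitely many
vertices span a simplex when their union is a chain in $\A$. The base
vertex is $*=[1]$.
\end{definition}

Being a chain is a condition on pairs, so $X$ is flag. Left
multiplication is a simplicial action of $\A$, transitive on vertices.
It factors through $\G$ because $\Delta^2$ is central.

We identify a poset with the simplicial complex of its finite chains,
and write $(x,z)=\{y\mid x<y<z\}$.

\begin{lemma}\label{link}
The map $y\mapsto[y]$ is an isomorphism from $(x,x\Delta)$ to the link
of $[x]$.
\end{lemma}

\begin{proof}
The elements of $\{x\}\cup(x,x\Delta)$ lie in different cosets, since
their lengths differ by less than $\delta$. If $x<y<x\Delta$, right
multiplication by powers of $\Delta$ shows that $[x]\cup[y]$ is a
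chain. Conversely, let $w$ be adjacent to $[x]$ and let $y\in w$ be
least with $y\geq x$. Then $y\Delta^{-1}<x<y$, so $y\in(x,x\Delta)$.
Thus the map is bijective on vertices. Elements of adjacent cosets are
comparable, and if $y<z$ in $(x,x\Delta)$ then
$y<z<x\Delta<y\Delta$, so $[y]$ and $[z]$ are adjacent. Both complexes
are flag, and the lemma follows.
\end{proof}

So the edges join $[x]$ to $[xa]$ for $1<a<\Delta$, which shows that
$X$ is the complex of \cite{Bes}. It is locally finite, and therefore
the action is cocompact. If $n=1$ then $X$ is a point and the Main
Theorem is trivial. \emph{From now on $n\geq2$}, so that $1<s<\Delta$
for all $s\in S$.

\subsection{Cyclic orders}

\begin{lemma}\label{cyclic}
The vertex sets of the simplices of $X$ have cyclic orders that are
preserved by $\G$ and by restriction to faces.
\end{lemma}

\begin{proof}
By Lemma~\ref{link}, the map $[x]\mapsto\ell(x)\bmod\delta$ is
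injective on the vertices of each simplex. Pull back the cyclic order
of $\Z/\delta$. Translation by $g\in\A$ changes the map by the rotation
through $\ell(g)$.
\end{proof}

\section{Geometric properties of $X$}

\subsection{Geodesics}\label{sec:geodesics}

\begin{definition}
An edge-path $v_0,\dots,v_m$ is a \emph{geodesic} if at each interior
vertex $v_i=[x]$ the representatives $y,z\in(x,x\Delta)$ of $v_{i-1}$
and $v_{i+1}$ satisfy $y\wedge z=x$.
\end{definition}

The choice of $x\in v_i$ is immaterial. The condition is invariant
under $\G$, is symmetric in $y$ and $z$, and involves only two
consecutive edges. Hence geodesics are closed under translation,
inversion, passage to subpaths, and concatenation with an overlap of at
least one edge.

Once $x_0\in v_0$ is chosen, Lemma~\ref{link} gives an edge-path a
unique \emph{lift}, that is, a sequence $x_i\in v_i$ with
$x_{i-1}<x_i<x_{i-1}\Delta$. The representatives of $v_{i-1}$ and
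$v_{i+1}$ in $(x_i,x_i\Delta)$ are $x_{i-1}\Delta$ and $x_{i+1}$. So
the path is a geodesic if and only if
\begin{equation}\label{local}
x_{i-1}\Delta\wedge x_{i+1}=x_i\qquad(0<i<m).
\end{equation}
In terms of $a_i=x_{i-1}^{-1}x_i$ this reads
$\Delta\wedge a_ia_{i+1}=a_i$, the left greedy condition. Our geodesics
are therefore those of \cite{Bes}.

\begin{prop}\label{formula}
Let $v=[x]$ and $w$ be vertices. Let $y\in w$ be least with $y\geq x$,
and let $m\geq0$ be least with $y\leq x\Delta^m$. There is exactly one
geodesic from $v$ to $w$, and its lift starting at $x$ is
\[
x_i=x\Delta^i\wedge y,\qquad 0\leq i\leq m.
\]
\end{prop}

\begin{proof}
The minimality of $y$ says that $x\Delta\not\leq y$. The sequence $x_i$
is nondecreasing and reaches $y$ for the first time at $i=m$. Since
$y\leq y\Delta$, it obeys the recursion
\begin{equation}\label{recursion}
x_0=x,\qquad x_i=x_{i-1}\Delta\wedge y.
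\end{equation}
Thus $x_{i-1}\leq x_i\leq x_{i-1}\Delta$ for $1\leq i\leq m$. Equality
on the left would, by \eqref{recursion}, make the sequence constant
before it reaches $y$. Equality on the right would give
$x\Delta\leq y$. So the $x_i$ are the lift of an edge-path from $v$ to
$w$. It is a geodesic because
\[
x_{i-1}\Delta\wedge x_{i+1}=x_{i-1}\Delta\wedge x_i\Delta\wedge y
=x_{i-1}\Delta\wedge y=x_i .
\]

Now let $x=z_0,\dots,z_k$ be the lift of any geodesic from $v$ to $w$.
If $k=0$ then $y=x$ and $m=0$. Otherwise we claim that
$z_i=z_{i-1}\Delta\wedge z_k$ for $1\leq i\leq k$. This is clear for
$i=k$, and if it holds for $i+1$ then by \eqref{local}
\[
z_{i-1}\Delta\wedge z_k=z_{i-1}\Delta\wedge z_i\Delta\wedge z_k
=z_{i-1}\Delta\wedge z_{i+1}=z_i .
\]
In particular $x\Delta\wedge z_k=z_1\neq x\Delta$. So $x\leq z_k$ but
$x\Delta\not\leq z_k$, which means that $z_k=y$. The claim is now the
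recursion \eqref{recursion}, and $z_k$ is the first term equal to $y$.
Hence $k=m$ and $z_i=x_i$ for all $i$.
\end{proof}

\begin{remark}
For $\A=\Z^n$ the meet is the coordinatewise minimum and
$\Delta=(1,\dots,1)$. The formula then describes a tropical line
segment in the sense of \cite{DS}.
\end{remark}

\begin{prop}\label{extend}
Each geodesic can be prolonged at both ends.
\end{prop}

\begin{proof}
Since geodesics can be inverted, it is enough to treat the terminal
vertex $[x]$. If the path has no edges, append $[xs]$ for any
$s\in S$. Otherwise let $y\in(x,x\Delta)$ represent the preceding
vertex. As $x\Delta=\bigvee_{s\in S}xs$, there is $s\in S$ with
$xs\not\leq y$. Then $x\leq y\wedge xs<xs$, and comparing lengths gives
$y\wedge xs=x$. Append $[xs]$.
\end{proof}

\subsection{Distance}

Define
\[
d([x],w)=\min\{\ell(y)-\ell(x)\mid y\in w,\ y\geq x\}.
\]
This is a nonnegative integer, independent of the representative $x$
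and invariant under $\G$. The minimum is attained at the least
$y\in w$ with $y\geq x$. In particular $d(*,w)$ is the length of the
positive representative of $w$ that is not divisible by $\Delta$, so
$d$ is the function $d_{wd}$ of \cite{Bes}. Let $\rho$ be the edge-path
metric.

\begin{prop}\label{distance}
The function $d$ vanishes exactly on the diagonal, obeys the triangle
inequality, and is additive along geodesics. Moreover
$\rho\leq d\leq\delta\rho$.
\end{prop}

\begin{proof}
If $x\leq y$ and $\ell(x)=\ell(y)$ then $x=y$, which gives the first
assertion. If $y\geq x$ realizes $d([x],[y])$ and $z\geq y$ realizes
$d([y],[z])$, then $z\geq x$, which gives the second. For a geodesic
$v_0,\dots,v_m$ with lift $x_0,\dots,x_m$, Proposition~\ref{formula}
applied to subpaths shows that $d(v_i,v_j)=\ell(x_j)-\ell(x_i)$ for
$i\leq j$. This is additivity. Across an edge $1\leq d<\delta$. So
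additivity along the geodesic gives $\rho\leq d$, and the triangle
inequality along a shortest path gives $d\leq\delta\rho$.
\end{proof}

\subsection{Contractibility and topology at infinity}

Recall that $X$ is \emph{$k$--connected at infinity} if for each
compact $C$ there is a compact $C'\supset C$ such that every map
$S^i\to X\setminus C'$ with $-1\leq i\leq k$ extends to a map of the
ball into $X\setminus C$.

\begin{thm}\label{topology}
The complex $X$ is contractible and $(n-3)$--connected at infinity, and
it has the proper homotopy type of an $(n-1)$--complex.
\end{thm}

We use Morse theory in the manner of \cite{BB}. Let $I\subset\A$ be a
\emph{lower set}, so that $x\leq y\in I$ implies $x\in I$, and assume
$I\neq\emptyset,\A$. By \eqref{cofinal}, each vertex $v$ has a largest
element $x$ belonging to $I$. We call $x$ the \emph{top} of $v$ and
$\ell(x)$ the \emph{height} of $v$. The \emph{ascending link} $\Lk(v)$
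is the part of the link of $v$ spanned by vertices of greater height.

\begin{prop}\label{links}
Adjacent vertices have different heights. If $x$ is the top of $v$,
then $\Lk(v)$ is homotopy equivalent to the simplicial complex
\[
K(x)=\{T\subset S\mid x\Delta_T\in I\},
\]
whose dimension is at most $n-2$.
\end{prop}

\begin{proof}
Since $x\Delta\notin I$ we have $S\notin K(x)$, which bounds the
dimension. Let $y\in(x,x\Delta)$. Then $y\Delta^{-1}<x$ lies in $I$ and
$y\Delta>x\Delta$ does not. If $y\in I$, the top of $[y]$ is $y$, and
$[y]$ is higher than $v$. If $y\notin I$, the top is $y\Delta^{-1}$,
and $[y]$ is lower. By Lemma~\ref{link}, $\Lk(v)$ is the poset
$L=(x,x\Delta)\cap I$.

Let $P$ be the poset of nonempty simplices of $K(x)$, that is, its
barycentric subdivision. The maps
\[
f\colon L\to P,\quad f(y)=\{s\in S\mid xs\leq y\},\qquad\qquad
g\colon P\to L,\quad g(T)=x\Delta_T
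\]
preserve order; $f$ takes values in $P$ because $y>x$ and
$x\Delta_{f(y)}\leq y\in I$. We have $gf\leq\mathrm{id}$ and
$fg\geq\mathrm{id}$. Comparable order-preserving maps are homotopic
\cite[1.3]{Qu}, so $f$ and $g$ are homotopy inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topology}]
Given $I$, let $X_r$ be the subcomplex spanned by the vertices of
height at least $r$. As adjacent vertices have different heights, $X_r$
is obtained from $X_{r+1}$ by attaching a separate cone on $\Lk(v)$ for
each vertex $v$ of height $r$. We make three choices of $I$.

\medskip
\textbf{Contractibility.} Take $I=\{x\mid x\leq1\}$. The vertex $*$ has
height $0$. Any other vertex has a top $x<1$ and negative height. Then
$K(x)$ is the full simplex on the nonempty set
$\{s\in S\mid xs\leq1\}$. So $X_0$ is a point, and all the inclusions
$X_0\subset X_{-1}\subset X_{-2}\subset\cdots$ are homotopy
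equivalences. Their union $X$ is contractible.

\medskip
\textbf{Connectivity at infinity.} Take
$I=\{x\mid x\not\geq\Delta\}$. A top $x$ satisfies
$x\Delta\geq\Delta$, that is, $x\geq1$. So $X_0=X$, and there are
finitely many vertices of each height. By \eqref{boolean}, the sets $T$
with $x\Delta_T\geq\Delta$ are closed under intersection. They include
$S$ but not $\emptyset$. If $T_0$ is the smallest of them, then
\[
K(x)=\{T\subset S\mid T\not\supset T_0\}.
\]
This is an $(n-2)$--sphere if $T_0=S$. Otherwise it is a cone with apex
any $s\notin T_0$. Up to homotopy, then, the contractible complex $X$
is obtained from $X_r$ by attaching $(n-1)$--cells. Hence every $X_r$
is nonempty and $(n-3)$--connected.

A compact set $C$ misses $X_r$ for large $r$. Let $C'$ be the union of
the closed stars of the finitely many vertices of height less than $r$.
Then $X\setminus C'\subset X_r\subset X\setminus C$, as required.

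\medskip
\textbf{Dimension.} Take $I=\{x\mid\ell(x)\leq0\}$. The heights are the
integers $r$ with $1-\delta\leq r\leq0$, and every element of such a
length is a top. The group $N=\ker\ell$ therefore preserves heights and
acts simply transitively on the vertices of each height. Since the
vertices of a simplex have different heights, $N$ acts freely on $X$.
The quotients $Y_r=X_r/N$ are finite CW complexes, $Y_0$ is a point,
and $Y_{1-\delta}=X/N$.

Fix a vertex $v$ of height $r<0$, with top $x$. Each $N$--orbit of
simplices in $X_r$ but not in $X_{r+1}$ has exactly one member
containing $v$. So $Y_r$ is the mapping cone of the projection
$\Lk(v)\to Y_{r+1}$. Suppose that $Y_{r+1}$ is homotopy equivalent to a
finite complex $Z$ of dimension at most $n-1$. By
Proposition~\ref{links}, the homotopy invariance of mapping cones and
cellular approximation, $Y_r$ is homotopy equivalent to the mapping
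cone of a cellular map $K(x)\to Z$. This is again a finite complex of
dimension at most $n-1$. In the last step, $r=1-\delta$, every proper
subset of $S$ belongs to $K(x)$, and the dimension is exactly $n-1$.

Thus $X/N$ is homotopy equivalent to a finite $(n-1)$--complex. The
equivalence, its inverse and the two homotopies lift to equivariant
maps of the universal covers. The lifts are proper, because the deck
actions are proper and cocompact. Since the universal cover of $X/N$ is
$X$, the proof is complete.
\end{proof}

\subsection{Non-positive curvature}

It remains to prove the curvature inequality.

\begin{thm}\label{npc}
Let $a,b,c$ be vertices, and let $p\neq b,c$ be a vertex of the
geodesic from $b$ to $c$. Then
\[
d(a,p)<\max\{d(a,b),d(a,c)\}.
\]
\end{thm}

\begin{proof}
Translate so that $a=*$. Let $x\in b$ and $y\in c$ be the least
representatives that are $\geq1$, so $d(a,b)=\ell(x)$ and
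$d(a,c)=\ell(y)$. By Proposition~\ref{formula}, $p$ is represented by
the meet of an element of $b$ and an element of $c$, say
$q=x\Delta^i\wedge y\Delta^j$. Multiplying $q$ on the right by a power
of $\Delta$, we arrange that $\min\{i,j\}=0$. Then $q\geq1$, and either
$q\leq x$ or $q\leq y$. Since $p\neq b,c$, in fact $q<x$ or $q<y$.
Therefore
\[
d(a,p)\leq\ell(q)<\max\{\ell(x),\ell(y)\}.\qedhere
\]
\end{proof}

\end{document}
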